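\documentclass{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title{On Weyl's law for the buckling problem: a proof by plane waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Buoso, Luzzini, Provenzano and Stubbe
that the buckling eigenvalues of a domain of finite measure in $\mathbb R^d$
obey Weyl's law. The counting function is an integral of squared norms of
spectral projections of plane waves. We find the pointwise limit of the
rescaled integrand and apply dominated convergence. The proof needs no bounds
on Riesz means, no Tauberian theorem, no bracketing, and no asymptotic formula
for another operator or domain.
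\end{abstract}
\maketitle

\section{Introduction and statement of the main result}

Let $d\geq1$ and let $\Omega\subset\mathbb R^d$ be a non-empty open set whose
measure $|\Omega|$ is finite. The buckling problem on $\Omega$ is
\begin{equation}\label{buckling}
\left\{\begin{array}{ll}
\Delta^2 v=-\sigma\Delta v, & \text{in }\Omega,\\
v=\partial_\nu v=0, & \text{on }\partial\Omega.
\end{array}\right.
\end{equation}
Nothing is assumed about $\partial\Omega$, so by a solution we mean a function
$v\in H^2_0(\Omega)$ satisfying
\begin{equation}\label{weak}
\langle\Delta u,\Delta v\rangle=\sigma\langle\nabla u,\nabla v\rangle
\qquad\text{for all }u\in H^2_0(\Omega).
\end{equation}
Here $\langle\cdot,\cdot\rangle$ is the $L^2(\Omega)$ scalar product of complex
functions or vector fields, linear in the first argument, and $\|\cdot\|_2$ will
be its norm. Repeated according to multiplicity, the eigenvalues form a sequence
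$0<\sigma_1\leq\sigma_2\leq\cdots$ tending to $+\infty$. Our subject is the
growth of the counting function
$$
N(z):=\#\{j:\sigma_j<z\}.
$$

The leading term of $N(z)$ was obtained by Kozlov \cite{kozlov} for bounded
Lipschitz domains, and in another way by Liu \cite{liu} for domains of class
$C^2$. For the Dirichlet Laplacian, Rozenblum \cite{rozenblum} had shown that
finite measure suffices. Buoso, Luzzini, Provenzano and Stubbe
\cite[Theorem 1.1]{blps} proved the same for \eqref{buckling}. To state their
result, write $B_d$ for the volume of the unit ball of $\mathbb R^d$ and
introduce the Riesz mean
$$
R_2(z):=\sum_{\sigma_j<z}(z-\sigma_j)^2=2\int_0^z(z-t)N(t)\,dt.
$$

\begin{thm}\label{main}
For every non-empty open set $\Omega\subset\mathbb R^d$ of finite measure,
\begin{equation}\label{weyl-N}
\lim_{z\to+\infty}N(z)z^{-\frac d2}=(2\pi)^{-d}B_d|\Omega|,
\end{equation}
and, equivalently,
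\begin{equation}\label{weyl-R}
\lim_{z\to+\infty}R_2(z)z^{-2-\frac d2}
=\frac{8}{(d+2)(d+4)}\,(2\pi)^{-d}B_d|\Omega|.
\end{equation}
\end{thm}

In \cite{blps}, a lower bound for $R_2$ is derived from the averaged variational
principle, Weyl's law for the Dirichlet Bilaplacian and a differential
inequality. It is matched with an upper bound of Berezin--Li--Yau type
\cite{berezin,liyau}, and two applications of a Tauberian lemma give
\eqref{weyl-N}. The simplest earlier proof known to us is Friedlander's
\cite{friedlander}. For the lower bound he quotes \eqref{weyl-N} for smooth
bounded domains and packs such domains into $\Omega$. For the upper bound he
compares with the Dirichlet Laplacian, and then uses the domain monotonicity of
the heat kernel and Karamata's Tauberian theorem.

The proof below uses none of these results, and it obtains both bounds from one
limit. By Plancherel's theorem, $(2\pi)^dN(z)$ is the integral over $p$ of the
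squared norm of the projection of a plane wave of frequency $p$ onto the
eigenspaces with $\sigma_j<z$. Frequencies much larger than $\sqrt z$ contribute
a small fraction of this integral (Lemma \ref{counting}). A plane wave
multiplied by a fixed cut-off function nearly solves \eqref{buckling} with
$\sigma=|p|^2$. Hence, in the limit, the projection retains the whole wave when
$|p|^2<z$ and none of it when $|p|^2>z$ (Lemma \ref{pointwise}). Dominated
convergence then gives \eqref{weyl-N}.

The ingredients have the following precedents. The Fourier identities in Lemma
\ref{counting} are the starting point of the method of Li and Yau \cite{liyau},
which Levine and Protter \cite{lepr} applied to buckling. The pairing of
$\nabla v$ with $\nabla e^{ip\cdot x}$ is taken from \cite[Section 2.3]{blps}.
Cut-off plane waves serve as trial functions for Riesz means in
\cite[Section 2.2]{blps} and in the coherent state proofs of Weyl's law
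\cite{frank,geisinger}. We use them instead through the classical estimate for
approximate eigenfunctions (cf.\ \cite{vl}). Counting eigenvalues by
approximating the spectral projection is the idea of the pseudodifferential
method of Tulovskii and Shubin \cite{ts}, applied to operator pencils by
Levendorskii \cite{levendorskii}. Finally, Pagani \cite{pagani} studied the
analogue of our integrand for the Dirichlet Laplacian. He used the same tail
estimate, deduced the weak limit of the integrand from Weyl's law, and asked
about its pointwise limit. Our contribution is to compute the pointwise limit
directly and to deduce Weyl's law from it.

Subsections \ref{sub:counting} and \ref{sub:pointwise} contain the two lemmas,
and Subsection \ref{sub:proof} derives Theorem \ref{main} from them.

\section{Weyl's law via plane waves}

As usual, we choose eigenfunctions $v_j$ corresponding to $\sigma_j$ so that
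\begin{equation}\label{basis}
\langle\nabla v_j,\nabla v_k\rangle=\delta_{jk},\qquad
\nabla u=\sum_j\langle\nabla u,\nabla v_j\rangle\nabla v_j
\quad\text{for all }u\in H^2_0(\Omega),
\end{equation}
with convergence in $L^2$ (the standard justification is recalled in Remark
\ref{existence}). Let $P_z$ be the orthogonal projection of
$L^2(\Omega;\mathbb C^d)$ onto the span of $\{\nabla v_j:\sigma_j<z\}$. For
$p\in\mathbb R^d\setminus\{0\}$ define the plane wave
$$
E_p(x):=\frac{p}{|p|}\,e^{ip\cdot x},\qquad x\in\Omega.
$$
It belongs to $L^2(\Omega;\mathbb C^d)$, and $\|E_p\|_2^2=|\Omega|$.

\subsection{The counting function as an integral}\label{sub:counting}

The first lemma recovers $N(z)$ from the frequencies of size at most
$K\sqrt z$, up to a relative error $K^{-2}$.

\begin{lem}\label{counting}
For all $z>0$ and $K>1$,
$$
(1-K^{-2})N(z)\leq(2\pi)^{-d}\int_{|p|<K\sqrt z}\|P_zE_p\|_2^2\,dp\leq N(z).
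$$
\end{lem}

\begin{proof}
The extension of $v_j$ by zero lies in $H^2(\mathbb R^d)$. Let
$\hat v_j(p)=(2\pi)^{-\frac d2}\int_\Omega v_je^{-ip\cdot x}dx$ and
$\rho_j(p)=|p|^2|\hat v_j(p)|^2$. Since $\widehat{\nabla v_j}=ip\,\hat v_j$, we
have $\langle\nabla v_j,E_p\rangle=i(2\pi)^{\frac d2}|p|\hat v_j(p)$, and
therefore
$$
(2\pi)^{-d}\|P_zE_p\|_2^2=\sum_{\sigma_j<z}\rho_j(p).
$$
By Plancherel's theorem,
$$
\int_{\mathbb R^d}\rho_j\,dp=\|\nabla v_j\|_2^2=1,\qquad
\int_{\mathbb R^d}|p|^2\rho_j\,dp=\|\Delta v_j\|_2^2=\sigma_j.
$$
If $\sigma_j<z$, the second identity gives
$\int_{|p|\geq K\sqrt z}\rho_j\,dp\leq K^{-2}$. Thus each of the $N(z)$
integrals $\int_{|p|<K\sqrt z}\rho_j\,dp$ lies between $1-K^{-2}$ and $1$.
\end{proof}

\subsection{Spectral projections of plane waves}\label{sub:pointwise}

The second lemma gives the limit of the integrand on the scale
$|p|\sim\sqrt z$.

\begin{lem}\label{pointwise}
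For fixed $\xi\in\mathbb R^d$,
$$
\lim_{z\to+\infty}\|P_zE_{\sqrt z\,\xi}\|_2^2=
\begin{cases}
|\Omega| & \text{if }0<|\xi|<1,\\
0 & \text{if }|\xi|>1.
\end{cases}
$$
\end{lem}

\begin{proof}
Write $p=\sqrt z\,\xi$. Put $Q_z=I-P_z$ in the first case and $Q_z=P_z$ in the
second. Since $\|E_p\|_2^2=|\Omega|$, in both cases we must show that
$\|Q_zE_p\|_2\to0$.

Fix $\phi\in C_c^\infty(\Omega)$ and define $f,g\in C_c^\infty(\Omega)$ by
$$
f=\frac{\phi}{i|p|}\,e^{ip\cdot x},\qquad
g=\Delta f+|p|^2f=\frac{\Delta\phi+2ip\cdot\nabla\phi}{i|p|}\,e^{ip\cdot x}.
$$
Differentiating once, we see that as $z\to+\infty$
\begin{equation}\label{sizes}
\|\nabla f-\phi E_p\|_2=\frac{\|\nabla\phi\|_2}{|p|}\to0,\qquad
\|\nabla g\|_2=O(\sqrt z).
\end{equation}
An integration by parts and \eqref{weak} give
$\langle\nabla\Delta f,\nabla v_j\rangle=-\langle\Delta f,\Delta v_j\rangle
=-\sigma_j\langle\nabla f,\nabla v_j\rangle$, so that
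\begin{equation}\label{key}
\langle\nabla g,\nabla v_j\rangle
=(|p|^2-\sigma_j)\langle\nabla f,\nabla v_j\rangle.
\end{equation}
Expand $\nabla f$ as in \eqref{basis}. The projection $Q_z$ keeps only the terms
with $\sigma_j\geq z>|p|^2$ in the first case, and those with $\sigma_j<z<|p|^2$
in the second. For all these terms $\bigl||p|^2-\sigma_j\bigr|\geq\delta z$,
where $\delta=\bigl||\xi|^2-1\bigr|>0$. By \eqref{key}, Bessel's inequality and
\eqref{sizes},
$$
\|Q_z\nabla f\|_2^2
\leq\frac{1}{\delta^2z^2}\sum_j|\langle\nabla g,\nabla v_j\rangle|^2
\leq\frac{\|\nabla g\|_2^2}{\delta^2z^2}\to0.
$$
As $Q_z$ does not increase norms, it follows that
$$
\|Q_zE_p\|_2\leq\|(1-\phi)E_p\|_2+\|\phi E_p-\nabla f\|_2+\|Q_z\nabla f\|_2
=\|1-\phi\|_2+o(1).
$$
The constant $1$ belongs to $L^2(\Omega)$, in which $C_c^\infty(\Omega)$ is
dense. Hence $\|1-\phi\|_2$ can be made arbitrarily small, and the lemma
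follows.
\end{proof}

\subsection{Proof of Weyl's law}\label{sub:proof}

It remains to integrate.

\begin{proof}[Proof of Theorem \ref{main}]
Let $c=(2\pi)^{-d}B_d|\Omega|$ and fix $K>1$. Since
$\|P_zE_p\|_2^2\leq|\Omega|$, Lemma \ref{pointwise} and dominated convergence
give
$$
z^{-\frac d2}(2\pi)^{-d}\int_{|p|<K\sqrt z}\|P_zE_p\|_2^2\,dp
=(2\pi)^{-d}\int_{|\xi|<K}\|P_zE_{\sqrt z\,\xi}\|_2^2\,d\xi\to c.
$$
Then, by Lemma \ref{counting},
$$
c\leq\liminf_{z\to+\infty}N(z)z^{-\frac d2}
\leq\limsup_{z\to+\infty}N(z)z^{-\frac d2}\leq\frac{c}{1-K^{-2}}.
$$
Letting $K\to+\infty$ proves \eqref{weyl-N}. Since $N(sz)\leq N(z)$ for
$0<s<1$, dominated convergence now yields
$$
R_2(z)z^{-2-\frac d2}=2\int_0^1(1-s)N(sz)z^{-\frac d2}\,ds
\to2c\int_0^1(1-s)s^{\frac d2}\,ds=\frac{8c}{(d+2)(d+4)},
$$
which is \eqref{weyl-R}.
\end{proof}

We close with two standard facts, included for completeness, and a comment on
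other problems.

\begin{rem}
Both limits are now proved, and we never had to pass from \eqref{weyl-R} to
\eqref{weyl-N}. That implication depends only on the monotonicity of $N$.
Indeed, for $h>0$ the quantity
$$
\frac{R_2(z+2hz)-2R_2(z+hz)+R_2(z)}{2h^2z^{2+\frac d2}}
=z^{-\frac d2}\int_0^1\!\!\int_0^1N\bigl(z+(s+t)hz\bigr)\,ds\,dt
$$
lies between $N(z)z^{-\frac d2}$ and $N(z+2hz)z^{-\frac d2}$. If \eqref{weyl-R}
holds, its limit as $z\to+\infty$ is
$$
c_h=c\,\frac{(1+2h)^a-2(1+h)^a+1}{a(a-1)h^2},\qquad a=2+\frac d2.
$$
All limit points of $N(z)z^{-\frac d2}$ then lie in
$[(1+2h)^{-\frac d2}c_h,\,c_h]$, and $c_h\to c$ as $h\to0$.
\end{rem}

\begin{rem}\label{existence}
Here is why the spectrum is discrete and \eqref{basis} holds. For
$u\in H^2_0(\Omega)$ the Cauchy--Schwarz inequality gives
$|\hat u|^2\leq(2\pi)^{-d}|\Omega|\,\|u\|_2^2$. Choose $r>0$ with
$(2\pi)^{-d}B_d|\Omega|r^d=\frac12$. Then
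$\int_{|p|\geq r}|\hat u|^2dp\geq\frac12\|u\|_2^2$, whence
$$
\tfrac12r^2\|u\|_2^2\leq\|\nabla u\|_2^2\leq\|u\|_2\|\Delta u\|_2.
$$
So $\langle\Delta u,\Delta w\rangle$ is an equivalent scalar product on
$H^2_0(\Omega)$. If $u_n\to0$ weakly in this space, then $\hat u_n\to0$
pointwise and boundedly, and the inequality
$$
\|\nabla u_n\|_2^2\leq\int_{|p|<R}|p|^2|\hat u_n|^2dp+R^{-2}\|\Delta u_n\|_2^2,
\qquad R>0,
$$
shows that $\|\nabla u_n\|_2\to0$. The operator $T$ on $H^2_0(\Omega)$ defined
by $\langle\Delta Tu,\Delta w\rangle=\langle\nabla u,\nabla w\rangle$ is
therefore compact, self-adjoint, positive and injective. The spectral theorem
provides an orthogonal basis $\{v_j\}_j$ of $H^2_0(\Omega)$ with
$Tv_j=\sigma_j^{-1}v_j$ and $0<\sigma_j\to+\infty$. These functions satisfy
\eqref{weak}, so their gradients are orthogonal, and normalizing the gradients
gives \eqref{basis}.
\end{rem}

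\begin{rem}
Friedlander's theorem \cite{friedlander} also covers the Dirichlet Laplacian and
Bilaplacian. The proof above applies to the Dirichlet problem for $(-\Delta)^m$,
for any integer $m\geq1$, once the gradients are dropped. Let $P_z$ project
$L^2(\Omega)$ onto the span of the orthonormal eigenfunctions $u_j$ with
eigenvalue less than $z^m$, and take
$$
E_p=e^{ip\cdot x},\qquad\rho_j=|\hat u_j|^2,\qquad f=\phi E_p,\qquad
g=|p|^{2m}f-(-\Delta)^mf.
$$
In Lemma \ref{counting}, $K^{-2}$ becomes $K^{-2m}$. In Lemma \ref{pointwise},
$\|g\|_2=O(z^{m-\frac12})$ and the gap $\delta z$ becomes
$\bigl||\xi|^{2m}-1\bigr|z^m$. Hence the number of eigenvalues less than $z^m$
satisfies \eqref{weyl-N}.
\end{rem}

\end{document}
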